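# Ranking for Impatient Users: The Complexity of the Cascade Model with Position Multipliers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to order ads for a user who reads a list from the top and may leave at any point, either because of the ad she just saw or because her attention has run out. This is the cascade model with position-dependent multipliers of Kempe and Mahdian (2008). The same problem arises in ranking products for a customer with a random attention span. A quasi-polynomial-time approximation scheme and a polynomial-time $1/2$-approximation were known. It was open whether the problem is NP-hard, and whether it has a polynomial-time approximation scheme.

We settle both questions. We give a deterministic $(1-\epsilon)$-approximation that runs in time $2^{\tilde O(1/\epsilon^2)}\cdot\mathrm{poly}(N)$ on inputs of length $N$. We also prove that the problem is strongly NP-hard and has no fully polynomial scheme unless $\mathrm P=\mathrm{NP}$.

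The algorithm extends to matroid constraints on the displayed ads, and it yields an auction that is truthful in expectation with the same guarantee.

## 1 Introduction

A shopper searches for running shoes and starts reading the sponsored results. An ad may end her visit, because she buys from it or because it annoys her. She may also tire of the page whatever it shows, and such exits tend to cluster at particular places, such as the bottom of the screen. The platform earns value only from the ads she reaches.

How should the platform order the list? A valuable ad that usually ends the visit hides everything below it, which suggests placing it late. But the shopper may be gone by then. Can the best compromise be found efficiently?

The same question appears outside advertising. A retailer ranks products for customers with different attention spans, and a matching platform makes offers to a client whose patience is unknown. In each case there are two sources of abandonment, one tied to the items and one tied to the positions.

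**The Cascade Ranking problem.** Ad $i$ yields expected value $w_i$ when it is read, and lets the user continue with probability $c_i$. Independently, her attention lasts until slot $t$ with probability $\lambda_t$. The platform chooses distinct ads $\pi_1,\pi_2,\dots$ to maximize

$$\sum_t \lambda_t\, w_{\pi_t}\prod_{s<t}c_{\pi_s}.$$

When all multipliers $\lambda_t$ are equal, the chosen ads should be sorted by $w_i/(1-c_i)$, and dynamic programming finds the optimum. For general multipliers, Kempe and Mahdian (2008) obtained an approximation ratio of essentially $1/4$ and a quasi-polynomial-time scheme. To our knowledge, the complexity of the problem has been unresolved since then.

**Connections to Pandora's Box pricing.** Our starting point is an argument of Chawla, Christou, Dang and Huang (2026), who price inspections for a buyer engaged in sequential search. They cut an optimal solution where the probability of continuing falls below $1/2$. The part after the cut is a discounted feasible solution, so it is worth at most half the optimum. Before the cut, the probability of continuing is nearly constant, so all alternatives can be given one common index.

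We use the same two steps at a finer scale. We cut at probability $\epsilon$, divide the remainder into stretches, and credit all ads in a stretch with one common probability of being read. This makes the objective linear.

### 1.1 Our results

A small instance shows why sorting fails. Take three ads with $(w_i,c_i)$ equal to $(4,0)$, $(3,\frac12)$ and $(2,1)$. For $\lambda=(1,1,1)$, the best ranking is $(3,2,1)$, which is sorted by $w_i/(1-c_i)$. For $\lambda=(1,0.4,0.4)$, that ranking earns $4$, as does sorting by value. The optimum is now $(2,3,1)$, which earns $4.2$.

Thus the right order of two ads depends on where they stand. We show that this dependence can encode Max-Cut, but that it does not prevent approximation to any fixed accuracy.

**Informal Theorem 1.** *Cascade Ranking has an efficient polynomial-time approximation scheme (Theorem 1). It is strongly NP-hard, and it is NP-hard to approximate within $1-n^{-20}$ on $n$ ads (Theorem 6).*

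The obstacle for the algorithm is that the cut controls only the abandonment caused by ads. If $\lambda_t=1/t$ and $w_i=c_i=1$, then each of the $\log k$ scales of a list with $k$ slots carries about the same value. The number of stretches therefore grows with $k$. We can neither guess the contents of every stretch nor afford the same rounding error in each.

We guess only where the abandonment caused by ads changes appreciably, and let a linear program choose the rest. To control its rounding error, we show that the program never needs fractional ads that end the visit with probability above roughly $\sqrt{\lambda_t}$ at slot $t$. The errors then form a convergent series.

For hardness, we start from an instance in which all orders have the same value, and perturb it. The first-order effect of the perturbation confines each ad to one of two slots. The second-order effect couples these binary choices along the edges of a graph.

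### 1.2 Extensions

**Matroid Constraints.** The scheme works when the displayed ads must be independent in a matroid (Theorem 10). This covers joint ranking and pricing, and optimal stopping with a chosen order and a random horizon (Corollary 11).

**Multiple Slates.** For any fixed number of lists, each with its own multipliers, we obtain a polynomial-time approximation scheme (Theorem 12).

**Strategic Advertisers.** When values per click are private, the scheme can be implemented truthfully in expectation (Theorem 13).

### 1.3 Related Work

The cascade model comes from the study of click data (Craswell et al., 2008). Aggarwal et al. (2008) and Kempe and Mahdian (2008) brought it to auctions and solved the case of equal multipliers. The latter paper is the closest to ours. Besides the results above, it gives a scheme for a fixed number of slates without position multipliers. Its analysis also discards the ads that follow a small product of continuation probabilities. Farina and Gatti (2016) develop practical algorithms for the model with multipliers, and Gatti et al. (2016) prove hardness for richer models with contextual effects between ads.

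A second line of work reaches the same objective through product ranking. A product bought with probability $p_i$ at price $r_i$ corresponds to $w_i=p_ir_i$ and $c_i=1-p_i$. Chen, Li and Yang (2021) obtain a $1/e$ fraction of a clairvoyant benchmark when the attention span has an increasing failure rate. Brubach et al. (2025) give a $1/2$-approximation for arbitrary patience distributions. Both of our main theorems apply to this formulation.

Balseiro et al. (2025) and Jiang, Gao and Cai (2026) study a different cascade model. There the display order is chosen separately from the assignment to positions, and sorting by value is optimal. In our problem, the order is itself the difficulty.

Approximation schemes are known for display optimization under multinomial logit choice (Aouad and Segev, 2021) and for several probing and stopping problems (Fu, Li and Xu, 2018; Segev and Singla, 2021). Treating a few large items separately from many small ones is standard in that literature. Our rounding uses the bin construction of Shmoys and Tardos (1993), and our auction is maximal in distributional range in the sense of Dobzinski and Dughmi (2009).

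### 1.4 Organization

Section 2 sets up notation. Section 3 gives the approximation scheme, and Section 4 proves hardness. Section 5 contains the extensions, and Section 6 lists open questions.

## 2 Preliminaries

An instance has ads $[n]=\{1,\dots,n\}$ and $k$ slots. Ad $i$ has a value $w_i\ge0$ and a continuation probability $c_i\in[0,1]$. The multipliers are scaled so that $1=\lambda_1\ge\dots\ge\lambda_k\ge0$. All numbers are rational, and $N$ is the input length.

**Definition 1 (Cascade Ranking).** A *ranking* $\pi$ is a sequence of at most $k$ distinct ads. The *reach* of ad $i=\pi_t$ is
$$R_i(\pi)=\lambda_t\prod_{s<t}c_{\pi_s},$$
and ads outside $\pi$ have reach $0$. The goal is to maximize $\mathrm{Val}(\pi)=\sum_iw_iR_i(\pi)$. We denote the maximum by $\mathrm{OPT}$.

Two properties follow directly from the definition.

**Fact 1.** *Every ad has $w_i\le\mathrm{OPT}$. Deleting ads from a ranking and closing the gaps does not decrease the reach of any remaining ad.*

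**Matroid Polytopes.** The polytope of a matroid consists of the vectors $y\ge0$ with $y(F)\le\mathrm{rank}(F)$ for all sets $F$. For a laminar matroid, it is described by the defining capacity constraints and $0\le y\le1$.

**Fact 2 (Edmonds, 1970; Grötschel, Lovász and Schrijver, 1988).** *Given an independence oracle, one can separate over a matroid polytope in polynomial time. A rational point in the polytopes of two matroids can be written, in polynomial time, as a convex combination of polynomially many common independent sets.*

## 3 Approximately Optimal Rankings

**Theorem 1.** *For every $\epsilon\in(0,\frac12)$, a ranking of value at least $(1-\epsilon)\mathrm{OPT}$ can be computed deterministically in time $2^{O(\epsilon^{-2}\log^3(1/\epsilon))}\cdot\mathrm{poly}(N)$.*

It suffices to achieve the ratio $1-15\epsilon$ when $1/\epsilon\ge20$ is an integer. We define a small family of linear programs, show that their solutions can be rounded without loss, and show that one of them is nearly optimal. Throughout, let

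$$\rho=1-\epsilon,\qquad H=\lceil\log_2(1/\epsilon)\rceil,\qquad m=\frac H\epsilon,\qquad \delta=\frac{\epsilon^2}{H},\qquad S=\frac H\delta+1 .$$

### 3.1 Templates

**Hazards.** Give each ad a rational *hazard* $h_i$ with $\ln(1/c_i)\le h_i\le\ln(1/c_i)+\epsilon/n$, and set $h_i=\infty$ if $c_i=0$. For any set of ads with total hazard $Z$,

$$e^{-Z}\le\prod_i c_i\le e^{\epsilon-Z}.\tag{1}$$

**Classes.** A slot is *faint* if $\lambda_t<\epsilon/k$. Every other slot has a *class*, the integer $a\ge0$ with $\rho^{2a+2}<\lambda_t\le\rho^{2a}$. Let $k_a$ be the number of slots of class $a$, and let $A$ be the largest class that occurs. Then $\rho^{2A}\ge\epsilon/k$.

**Definition 2 (Templates).** A *template* is a list of entries. Each entry $j$ is a *pool* or a *seat*, and has a class $a_j$, a level $\ell_j\in\{0,\dots,m-1\}$ and a cap $\theta_j$. The first entry is a pool of class $0$ and level $0$. Each later entry arises from its predecessor by one of three moves.

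1. A *class move* adds a pool with the same level and the next class. There are at most $A$ such moves.
2. A *level move* adds a pool with the same class and any larger level.
3. A *seat move* adds a seat with the same class and level. Its cap is either $\infty$ or a multiple of $\epsilon/S$ in $(0,H]$. There are at most $S$ such moves.

A pool of class $a$ has cap $\min\{\delta,\rho^a\}$.

A seat will hold one ad, and a pool will hold many ads of small hazard. All ads in entry $j$ are credited with the same reach $u_j$, a rational number chosen so that

$$(1-\epsilon)\bar u_j\le u_j\le\bar u_j,\qquad\text{where }\bar u_j=\rho^{2a_j+2}e^{-(\ell_j+8)\epsilon}.$$

The polytope $P_T$ of a template $T$ has a variable $x_{ij}\ge0$ for every ad $i$ and entry $j$ with $h_i\le\theta_j$. Its constraints are

$$\sum_jx_{ij}\le1\quad\text{for each ad }i,\tag{2}$$

$$\sum_ix_{ij}\le1\quad\text{for each seat }j,\qquad\sum_{j:\,a_j=a}\ \sum_ix_{ij}\le k_a\quad\text{for each class }a,\tag{3}$$

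$$\sum_{\text{seats }j'<j}\theta_{j'}+\sum_{\text{pools }j'\le j}\ \sum_ih_ix_{ij'}\le(\ell_j+3)\epsilon\quad\text{for each entry }j.\tag{4}$$

The objective is $\mathrm{LP}(x)=\sum_{i,j}w_iu_jx_{ij}$. Neither $P_T$ nor the numbers $u_j$ depend on the values $w_i$.

### 3.2 Rounding a Template

Rounding may add one cap's worth of hazard to each pool. We first bound the total.

**Lemma 2.** *In every template, the caps of the pools sum to at most $5\epsilon$.*

*Proof.* Level moves create fewer than $m$ pools, which contribute at most $m\delta=\epsilon$. The other pools have distinct classes. Since $\ln(1/\delta)\le3H$, at most $3H/\epsilon+1$ classes satisfy $\rho^a\ge\delta$, and these contribute at most $3\epsilon+\delta$. The remaining caps are bounded by a geometric series with sum at most $\delta/\epsilon$. Finally, $\delta+\delta/\epsilon\le\epsilon$. ∎

**Lemma 3.** *Given a rational $x\in P_T$, one can compute in polynomial time a distribution of polynomial support over rankings whose ads are assigned to entries, such that:*

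1. *ad $i$ is assigned to entry $j$ with probability $x_{ij}$;*
2. *in every ranking of the support, each ad assigned to entry $j$ has reach at least $u_j$.*

*In particular, some ranking in the support has value at least $\mathrm{LP}(x)$.*

*Proof.* We divide the entries into bins. A seat is a single bin. For a pool $j$, sort the ads by nonincreasing hazard, lay intervals of lengths $x_{ij}$ end to end from $0$, and cut at the integers. Each piece is a bin, so every bin of the pool except possibly the last has mass exactly $1$. Let $y_{ib}$ be the mass of ad $i$ in bin $b$.

Consider two matroids on the pairs $(i,b)$ with $y_{ib}>0$. The first allows one pair per ad. The second is laminar, and allows one pair per bin and $k_a$ pairs among the bins of class $a$. By (2) and (3), $y$ lies in both polytopes. Fact 2 gives a distribution over common independent sets with marginals $y$. For each such set, list its ads in the order of their entries, with any order inside a pool. This proves the first property.

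Fix one of these rankings and an ad assigned to entry $j$. Classes are nondecreasing along the template, so the ad occupies one of the first $k_0+\dots+k_{a_j}$ slots. Its multiplier therefore exceeds $\rho^{2a_j+2}$.

Now consider any pool $j'$. The ad chosen from its first bin has hazard at most $\theta_{j'}$. By the sorting, the ad chosen from bin $b+1$ has hazard at most $\sum_ih_iy_{ib}$, the average over the full bin $b$. Hence the pool receives total hazard at most $\theta_{j'}+\sum_ih_ix_{ij'}$. A seat receives hazard at most its cap.

By (4) and Lemma 2, the ads preceding ours have total hazard at most $(\ell_j+8)\epsilon$. By (1), its reach is at least $\bar u_j\ge u_j$. ∎

### 3.3 A Nearly Optimal Template

**Lemma 4.** *There are a template $T$ and a point $x\in P_T$ with $\mathrm{LP}(x)\ge(1-15\epsilon)\mathrm{OPT}$.*

*Proof.* Let $\pi$ be a nonempty optimal ranking, and let $Z_t=\sum_{s<t}h_{\pi_s}$.

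**Cutting the tail.** Suppose that some position has $Z_t\ge H$, and let $\pi'$ be the suffix of $\pi$ starting at the first such position. By (1), the continuation probabilities before that position have product at most $e^{\epsilon-H}\le\epsilon$. Displaying $\pi'$ from slot $1$ removes this factor and does not decrease any multiplier. Its ads therefore contribute at most $\epsilon\,\mathrm{Val}(\pi')\le\epsilon\,\mathrm{OPT}$ to $\mathrm{Val}(\pi)$.

By Fact 1, the faint slots contribute at most $k\cdot(\epsilon/k)\cdot\mathrm{OPT}$. The positions that are not faint and have $Z_t<H$ form a prefix of $\pi$, which we call the *head*. Its value is at least $(1-2\epsilon)\mathrm{OPT}$.

**Discarding medium ads.** A head position $t$ has a class $a(t)$ and a level $\ell(t)=\lfloor Z_t/\epsilon\rfloor<m$. Both are nondecreasing in $t$. Writing $h=h_{\pi_t}$, call the ad $\pi_t$

- *heavy* if $h>\delta$;
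- *light* if $h\le\min\{\delta,\rho^{a(t)}\}$;
- *medium* if $\rho^{a(t)}<h\le\delta$.

The head without its last ad has total hazard below $H$. So there are at most $S$ heavy ads, and the medium ads have total hazard at most $H+\delta$. A medium ad satisfies
$$\lambda_t\le\rho^{2a(t)}<h^2\le\delta h.$$
By Fact 1, the medium ads contribute at most $\delta(H+\delta)\mathrm{OPT}\le2\epsilon^2\mathrm{OPT}$. The heavy and light ads thus contribute at least $(1-3\epsilon)\mathrm{OPT}$.

**Building the template.** Scan the head in order. At position $t$, first make a level move if $\ell(t)$ exceeds the current level. Then make class moves until the class is $a(t)$. If $\pi_t$ is light, assign it to the latest pool. If it is heavy, assign it to a new seat whose cap is the smallest allowed value at least $h_{\pi_t}$. Let $x$ be the indicator vector of this assignment. It respects the caps and satisfies (2) and (3).

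To check (4), fix an entry $j$, and let $t$ be the last head position of level $\ell_j$. Every ad counted on the left of (4) has position at most $t$.

The ads before $t$ have total hazard $Z_t<(\ell_j+1)\epsilon\le H$. Their seats therefore have finite caps, and rounding up to these caps adds at most $S\cdot\epsilon/S=\epsilon$. If $\pi_t$ is light, it adds at most $\delta\le\epsilon$. If it is heavy, its seat is the last entry of level $\ell_j$ and is not counted. Hence (4) holds.

**Comparing values.** If $\pi_t$ is assigned to entry $j$, then (1) gives
$$R_{\pi_t}(\pi)\le\rho^{2a_j}e^{-(\ell_j-1)\epsilon}.$$
Consequently $u_j\ge(1-\epsilon)^3e^{-9\epsilon}R_{\pi_t}(\pi)\ge(1-12\epsilon)R_{\pi_t}(\pi)$. Summing over the heavy and light ads gives
$$\mathrm{LP}(x)\ge(1-12\epsilon)(1-3\epsilon)\mathrm{OPT}\ge(1-15\epsilon)\mathrm{OPT}.\qquad∎$$

### 3.4 Running Time

**Lemma 5.** *There are at most $2^{O(\epsilon^{-2}\log^3(1/\epsilon))}\cdot k$ templates.*

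*Proof.* A template is a sequence of $a\le A$ class moves and $b\le m+S$ other moves. Each of the latter has at most $\Gamma=\mathrm{poly}(1/\epsilon)$ options. The binomial theorem gives $\binom{a+b}{b}\rho^a\epsilon^b\le1$. So the number of templates is at most
$$\sum_{a,b}\binom{a+b}{b}\Gamma^b\le(A+1)(m+S+1)\,\rho^{-A}\,(\Gamma/\epsilon)^{m+S}.$$
The bound follows from $\rho^{-A}\le\sqrt{k/\epsilon}$, $A=O(\epsilon^{-1}\log(k/\epsilon))$ and $m+S=O(\epsilon^{-2}\log^2(1/\epsilon))$. ∎

*Proof of Theorem 1.* Enumerate the templates and maximize $\mathrm{LP}(x)$ over each nonempty $P_T$. Every program has encoding length $\mathrm{poly}(N,1/\epsilon)$. Apply Lemma 3 to the best solution, and return the best ranking in the support. Lemma 4 gives the approximation ratio, and Lemma 5 gives the running time. ∎

## 4 Hardness of Optimal Rankings

**Theorem 6.** *Cascade Ranking is strongly NP-hard, and it is NP-hard to approximate within a factor $1-n^{-20}$. This holds even when $k=n$, every $c_i$ is below $1$, and every multiplier lies in $[\frac14,1]$.*

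The reduction is from unweighted Max-Cut (Garey, Johnson and Stockmeyer, 1976). We are given a graph $G=(V,E)$ and an integer $K\ge1$, and must decide whether some cut has at least $K$ edges. We first build an instance with real numbers and round them at the end.

### 4.1 The Construction

Call the vertices and edges *objects*, and number them $1,\dots,r$ with the vertices first. By adding isolated vertices, assume $r\ge100$. Set

$$n=k=2r,\qquad L=r^3,\qquad\eta=r^{-9},\qquad\kappa=r^{-5},\qquad\alpha=1+\frac1n.$$

Let $f(j)=j$ for a vertex and $f(j)=j+L$ for an edge. Then $f$ is strictly increasing, and $0<f(j)\le2L$.

**Ads.** Each object $j$ has two ads, with *labels* $3j-1$ and $3j+1$. An ad $i$ with label $y_i$ has
$$c_i=e^{\eta(y_i-4r)},\qquad w_i=\alpha-c_i.$$
Thus $c_i<1$ and $0<w_i\le2/n$, so $\mathrm{OPT}\le2$.

**Slots.** The slots form consecutive blocks, one for each vertex. The block of $v$ starts with a slot owned by $v$, continues with one slot owned by each edge incident to $v$, and ends with another slot owned by $v$. Every object $j$ thus owns two slots $s_j<t_j$. Let $o(t)$ be the owner of slot $t$.

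**Multipliers.** Define
$$B_t=\prod_{s\le t}e^{\eta(3o(s)-4r)}\in[\tfrac12,1],\qquad g_t=f(o(t))-f(o(t+1))\quad(t<n).$$
Set $\lambda_1=1$, and define the other multipliers by

$$\alpha\lambda_{t+1}-\lambda_t=\kappa g_t/B_t.\tag{5}$$

The right side has absolute value at most $4r^{-2}$. It follows that
$$\lambda_t\ge\alpha^{-n}-4nr^{-2}\ge\frac1e-\frac8r>0.28.$$
Moreover, $\alpha(\lambda_t-\lambda_{t+1})\ge\lambda_t/n-4r^{-2}\ge1/(10r)$. So the multipliers are decreasing, and the instance is valid.

### 4.2 The Value of a Ranking

Appending an ad never decreases the value, so we consider only rankings of all $n$ ads. For such a ranking, let

$$d_t=y_{\pi_t}-3o(t),\qquad D_t=\sum_{s\le t}d_s,\qquad F_1=\sum_{t<n}g_tD_t,\qquad F_2=\sum_{t<n}g_tD_t^2 .$$

We have $D_n=0$, $|D_t|\le6r^2$ and $\sum_t|g_t|\le4r^4$. In particular, $|F_2|\le144r^8$.

**Claim 7.** *Let $W=\alpha-\lambda_nB_n+\kappa\sum_{t<n}g_t$, which does not depend on $\pi$. Then*
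$$\mathrm{Val}(\pi)=W+\kappa\left(\eta F_1+\frac{\eta^2}{2}F_2+\xi\right),\qquad\text{where }|\xi|\le\frac{\eta^2L}{10}.$$

*Proof.* Let $C_t=\prod_{s\le t}c_{\pi_s}=B_te^{\eta D_t}$, with $C_0=1$. Since $w_i=\alpha-c_i$, equation (5) gives
$$\mathrm{Val}(\pi)=\sum_{t=1}^n\lambda_t(\alpha C_{t-1}-C_t)=\alpha-\lambda_nB_n+\kappa\sum_{t<n}g_te^{\eta D_t}.$$
Now use $|e^z-1-z-z^2/2|\le|z|^3$ for $|z|\le1$. The error in the sum is at most
$$4r^4(6r^2\eta)^3=864\,r\eta^2\le\eta^2L/10.\qquad∎$$

Call a ranking *aligned* if, for every object, its two ads occupy its two slots. The linear term forces alignment.

**Claim 8.** *Aligned rankings have $F_1=0$. Every other ranking has $\mathrm{Val}(\pi)<W$.*

*Proof.* Summation by parts and $D_n=0$ give $F_1=\sum_tf(o(t))\,d_t$. In an aligned ranking, the two slots of each object have deviations $d_t$ equal to $+1$ and $-1$, so $F_1=0$.

A ranking that is not aligned has slots $t,t'$ with $o(t)<o(t')$ and $y_{\pi_t}>y_{\pi_{t'}}$. Exchanging these two ads strictly increases $F_1$. Hence only aligned rankings maximize $F_1$. Since $F_1$ is an integer, every other ranking has $F_1\le-1$. For such a ranking, the expression in parentheses in Claim 7 is at most $\eta(-1+72/r+r^{-6})<0$. ∎

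Aligned rankings correspond bijectively to sign vectors $\sigma\in\{\pm1\}^r$, through $\sigma_j=d_{s_j}$. On these rankings, the quadratic term encodes the graph.

**Claim 9.** *Write each edge as $e=uv$, with the block of $u$ before the block of $v$. Every aligned ranking satisfies*
$$\Big|F_2-2L\sum_{e=uv}\sigma_e(\sigma_u-\sigma_v)\Big|\le L.$$

*Proof.* Let $I_j=\{s_j,\dots,t_j-1\}$. Then $D_t=\sum_{j:\,t\in I_j}\sigma_j$, and so
$$F_2=\sum_{j,l}\sigma_j\sigma_l\sum_{t\in I_j\cap I_l}g_t.$$
The inner sum telescopes. It vanishes if the intervals are disjoint. It also vanishes if they are nested or equal, because slots $s_j$ and $t_j$ have the same owner. In the remaining case, say $s_j<s_l<t_j<t_l$, we call $(j,l)$ a *crossing*, and the inner sum equals $f(l)-f(j)$. Therefore
$$F_2=2\sum_{\text{crossings }(j,l)}\sigma_j\sigma_l\,\big(f(l)-f(j)\big).$$

Split $f(l)-f(j)$ into $l-j$ and a remainder in $\{-L,0,L\}$. There are at most $r^2/2$ crossings, so the terms $l-j$ contribute at most $r^3=L$ in absolute value. The remainder is nonzero only for a crossing between a vertex and an edge.

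An edge crosses a vertex exactly when one of its slots lies in that vertex's block. So the edge $e=uv$ gives exactly two such crossings: $(u,e)$ with remainder $L$, and $(e,v)$ with remainder $-L$. ∎

*Proof of Theorem 6.* For fixed vertex signs, the best edge signs make $\sum_e\sigma_e(\sigma_u-\sigma_v)$ equal to twice the size of the corresponding cut. By Claim 9, the maximum of $F_2$ over aligned rankings is within $L$ of $4L\cdot\mathrm{MaxCut}(G)$. Since $\kappa\eta^2L=r^{-20}$, Claims 7 and 8 give

$$\mathrm{MaxCut}(G)\ge K\ \Longrightarrow\ \mathrm{OPT}\ge W+(2K-0.6)\,r^{-20},$$
$$\mathrm{MaxCut}(G)<K\ \Longrightarrow\ \mathrm{OPT}\le W+(2K-1.4)\,r^{-20}.$$

Now replace every $w_i$, $c_i$ and $\lambda_t$ by a multiple of $r^{-24}$ within distance $r^{-24}$, keeping $\lambda_1=1$. Round the threshold $W+(2K-1)r^{-20}$ in the same way. This takes polynomial time. The margins in Section 4.1 ensure that the values stay positive, the $c_i$ stay below $1$, and the multipliers stay decreasing and in $[\frac14,1]$.

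The value of a ranking is a sum of at most $n$ products, each of at most $n+1$ numbers in $[0,1]$. It therefore changes by at most $n(n+1)r^{-24}\le5r^{-22}$. So the optimum exceeds the threshold by at least $0.3r^{-20}$ in the first case, and is below the threshold in the second.

All numerators and denominators are polynomial in $r$, which proves strong NP-hardness. A $(1-n^{-20})$-approximation loses at most $3n^{-20}<0.3r^{-20}$, so it also distinguishes the two cases. ∎

Under the Exponential Time Hypothesis, Max-Cut has no $2^{o(|V|+|E|)}$-time algorithm, by sparsification (Impagliazzo, Paturi and Zane, 2001) and the standard linear-size reductions. Under that hypothesis, Theorem 6 also rules out a scheme with running time $2^{o(\epsilon^{-1/20})}\cdot\mathrm{poly}(N)$.

## 5 Constrained Platforms and Strategic Advertisers

### 5.1 Matroid Constraints

Suppose that the displayed ads must be independent in a matroid, given by an independence oracle. For example, the platform may limit the number of ads from each category.

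**Theorem 10.** *Theorem 1 holds under a matroid constraint.*

*Proof.* Delete the loops of the matroid, so that Fact 1 still holds. Replace (2) by
$$\sum_{i\in F}\sum_jx_{ij}\le\mathrm{rank}(F)\qquad\text{for all }F\subseteq[n].$$
By Fact 2 and the ellipsoid method, the new program can be solved exactly in polynomial time. Lemma 4 uses only subsets of an optimal ranking, and these are independent.

In Lemma 3, let a set of pairs be independent in the first matroid when its ads are distinct and independent in the given matroid. The rank of a set of pairs is then the rank of its set of ads, so the new constraints place $y$ in the polytope of this matroid. The rest of the proof is unchanged. ∎

**Corollary 11.** *Let $X_1,\dots,X_n$ be independent nonnegative random variables with explicitly given finite distributions, and let an independent horizon last at least $t$ steps with probability $\lambda_t$. Both of the following problems have efficient polynomial-time approximation schemes.*

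1. *Order and price $n$ products to maximize revenue from a customer who, within the horizon, buys the first product $i$ whose price is at most $X_i$.*
2. *Inspect the variables in an adaptively chosen order, accepting or rejecting each irrevocably, to maximize the expected value of the single variable accepted within the horizon.*

*Proof.* In the first problem, each price can be raised to a support point without changing any purchase, and products that never sell can be omitted. Price $p$ for product $i$ acts as an ad with $w=p\Pr[X_i\ge p]$ and $c=\Pr[X_i<p]$.

In the second problem, the optimal continuation value after a rejection depends only on the set of uninspected variables. By backward induction, some optimal policy uses a fixed order and thresholds in the supports. Threshold $p$ for $X_i$ acts as an ad with $w=\mathbb E[X_i\mathbf 1\{X_i\ge p\}]$ and $c=\Pr[X_i<p]$.

In both cases, apply Theorem 10 with the partition matroid that allows one ad for each $i$. ∎

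### 5.2 Multiple Slates

Suppose that the page has $d$ lists, or *slates*, each with its own nonincreasing multipliers. Each ad may be shown once on the page, and the values of the slates add up. The probability that the user reads a given slate is included in its multipliers.

**Theorem 12.** *For every fixed $d$, the problem with $d$ slates has a polynomial-time approximation scheme.*

*Proof.* Scale so that the largest multiplier is $1$, let $k$ be the total number of slots, and take $\epsilon\le1/(2d)$. Enumerate one template for each slate. Impose (3) and (4) on each slate separately, and (2) across all slates. Lemma 3 applies with a separate capacity for each class of each slate.

In Lemma 4, the tails of all slates can be moved to the top simultaneously, so together they contribute at most $\epsilon\,\mathrm{OPT}$. The faint slots contribute at most $\epsilon\,\mathrm{OPT}$, and the medium ads at most $2d\epsilon^2\mathrm{OPT}\le\epsilon\,\mathrm{OPT}$. The ratio is again $1-15\epsilon$. The number of programs is at most the $d$-th power of the bound in Lemma 5. ∎

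### 5.3 Strategic Advertisers

Now let $w_i=q_iv_i$, where $q_i$ is the probability of a click when ad $i$ is read and $v_i\ge0$ is the advertiser's private value per click. The numbers $q_i$, $c_i$ and $\lambda_t$ are public, and advertisers maximize expected value minus payment.

**Theorem 13.** *There is a randomized auction that is truthful in expectation, has expected welfare at least $(1-\epsilon)\mathrm{OPT}$, and runs in the time of Theorem 1. Each advertiser's price per click lies between zero and her bid.*

*Proof.* Let $U$ be the set of vectors $z$ with $z_i=\sum_ju_jx_{ij}$, over all templates $T$ and all $x\in P_T$. This set does not depend on the bids. Given bids $b$, the linear programs find a vector $z\in U$ that exactly maximizes $\sum_iq_ib_iz_i$.

We give every ad expected reach exactly $z_i$. Draw a ranking from Lemma 3 and process its ads in order. Suppose the current ad is assigned to entry $j$, and let $R$ be the reach it would have if appended to the ads kept so far. By Lemma 3 and Fact 1, $R\ge u_j$. Keep the ad with probability $u_j/R$. Its conditional expected reach is then $u_j$, so its overall expected reach is $z_i$.

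Let the expected payment of advertiser $i$ be the VCG payment over $U$,
$$p_i=\max_{z'\in U}\sum_{l\ne i}q_lb_lz'_l-\sum_{l\ne i}q_lb_lz_l.$$
Her expected utility is $q_iv_iz_i+\sum_{l\ne i}q_lb_lz_l$ minus a term that does not depend on her bid. Bidding $v_i$ makes the auction maximize exactly this expression over $U$, so truthful bidding is optimal.

Since $z\in U$, we have $p_i\ge0$. Since $z$ is optimal and all terms are nonnegative, we have $p_i\le q_ib_iz_i$. We can therefore charge $p_i/(q_iz_i)\in[0,b_i]$ per click, and nothing if $q_iz_i=0$. Lemma 4 gives the welfare guarantee after rescaling $\epsilon$. ∎

## 6 Conclusion

The cascade model with position multipliers is strongly NP-hard and admits an efficient approximation scheme. The scheme comes from cutting an optimal ranking where few users remain and giving a common reach to each stretch before the cut.

Three questions remain. Our bounds on the exponent of the running time, $\tilde O(\epsilon^{-2})$ and $\Omega(\epsilon^{-1/20})$, are far apart. We do not know whether a deterministic truthful auction can match Theorem 13. Finally, Theorem 12 does not cover a number of slates that is part of the input.
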